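# Optimal Randomized Static Prices for Gross Substitutes Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who knows every buyer's valuation posts one price per item, and the buyers then shop in an order that she does not know. We determine the share of optimal welfare that she can guarantee when her prices may be drawn at random and the order does not depend on the draw. The answer is exactly $1-1/e$ for gross substitutes valuations, and it is no larger for unit-demand buyers with values in $\{0,1\}$. The guarantee comes from independent random discounts. The impossibility comes from a single market and a fixed list of arrival orders on which every price vector does poorly on average. When the order may respond to the prices, the same market lowers the upper bound from $2/3$ to $1-1/e$. In that model we prove that the max-min greedy matching ratio of $d$-regular graphs converges to $1-1/e$.

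## 1. Introduction

Posted prices are among the simplest ways to run a market. Each item carries one price, buyers arrive one at a time, and each takes a favorite bundle from what remains. With gross substitutes valuations, Walrasian prices support an efficient allocation. They do so only if a coordinator resolves the buyers' ties, however, and a buyer who shops alone may take an item that a later buyer needs.

Cohen-Addad et al. (2016) asked how much welfare static prices can guarantee when the seller knows the valuations but not the arrival order. One half is always attainable (Feldman et al. 2015), and a three-buyer example rules out more than two thirds. The question was left open even for unit-demand buyers with values in $\{0,1\}$. Eden et al. (2022) call this case *max-min greedy matching* and prove a guarantee above $0.51$. They pose the tight bound as their main open problem, both for general graphs and for special classes such as regular graphs.

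The question has two versions. An *adaptive* order is chosen after the prices are seen, so randomizing the prices cannot help. An *oblivious* order may depend on the market and on the distribution of the prices, but not on their realization. The two-thirds example concerns adaptive orders and gives only $8/9$ against oblivious ones.

We settle the oblivious version for gross substitutes and the adaptive version for regular graphs of large degree. Write $\mathrm{OBL}$ and $\mathrm{ADA}$ for the two optimal guarantees. Our results are

$$
\mathrm{OBL}(\text{gross substitutes})=\mathrm{OBL}(\text{binary unit demand})=\lim_{d\to\infty}\mathrm{ADA}(d\text{-regular graphs})=1-\frac1e. \tag{1}
$$

In particular, the adaptive guarantee is at most $1-1/e\approx0.632$, so two thirds is not attainable. We do not determine the adaptive guarantee for general graphs.

The constant is familiar from online matching, but the classical impossibility proof does not apply here. It relies on the seller's ignorance of the graph, and our seller knows the graph. We build one graph that contains many triangular matching problems, one for each coordinate of a product space. The seller can align her prices with a few coordinates. We show that she cannot align them with most, however finely she sets them.

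## 2. Background and Related Literature

Kelso and Crawford (1982) introduced gross substitutes and proved the existence of Walrasian equilibrium. Hsu et al. (2016) study how well equilibrium prices coordinate buyers under genericity assumptions. Cohen-Addad et al. (2016) show that prices revised after every arrival achieve full efficiency with unit-demand buyers. For static prices, the factor $1/2$ of Feldman et al. (2015) holds for all fractionally subadditive valuations, even when only their distributions are known. Ehsani et al. (2018) obtain $1-1/e$ with random arrivals and prices that fall over time. Our order is worst-case and our prices never change.

The closest work is that of Eden et al. (2022). Besides their general guarantee, their preprint gives a lower bound of $5/9-O(1/\sqrt d)$ for $d$-regular graphs, and regular graphs of every even degree with ratio at most $8/9$. Rakhmatullin (2024) continues the study of lower bounds. Chan et al. (2023) consider a fractional variant and show that a round-robin order attains $1-1/e$, with a tight analysis of that particular order. Our upper bounds apply to every order.

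Our price distribution is the one behind the Ranking algorithm of Karp et al. (1990), as developed by Aggarwal et al. (2011) and Devanur et al. (2013). Eden et al. (2021) interpret that analysis through revenue and utility, and Hathcock et al. (2024) extend Ranking to matroids. We follow their method of withdrawing one item and rerunning the market. The step needed for gross substitutes is an inequality between a buyer's utility and her reservation prices. It is a form of the submodularity of indirect utility (Ausubel and Milgrom 2002).

The hard market uses the triangular instance of Karp et al. (1990). Hiding such an instance along one of many directions is an idea from streaming lower bounds (Kapralov 2013). Lemma 3 counts pivotal coordinates in the manner of Russo's formula (Russo 1981). Lemma 4 is a discrete version of the two-index comparison of Crandall and Liggett (1971). We prove both lemmas directly.

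## 3. Model Preliminaries

A market has a finite set $I$ of buyers and a finite set $J$ of indivisible items. Buyer $i$ has a monotone valuation $v_i:2^J\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. The *welfare* of an allocation is the sum of the buyers' values. We write $\mathrm{OPT}$ for its maximum and assume that it is positive. Proofs that do not appear in the text are in Appendix A.

### 3.1. Prices, Arrivals, and Guarantees

The seller posts prices $p\in[0,\infty]^J$, where $\infty$ stands for any price above all values. Buyers arrive in an order $\sigma$, and each buys a bundle of unsold items that maximizes her value minus her payment. Let $\mathrm{SW}(p,\sigma)$ be the resulting welfare under the least favorable tie-breaking.

**Definition 1.** The *oblivious* and *adaptive* guarantees of a market are

$$
\mathrm{OBL}=\sup_{P}\min_\sigma\frac{\mathbb E_{p\sim P}\,\mathrm{SW}(p,\sigma)}{\mathrm{OPT}},
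\qquad
\mathrm{ADA}=\sup_p\min_\sigma\frac{\mathrm{SW}(p,\sigma)}{\mathrm{OPT}},
$$

where $P$ ranges over distributions of price vectors. The guarantee of a class of markets is the infimum over that class.

Clearly $\mathrm{ADA}\le\mathrm{OBL}$. Our prices will produce ties with probability zero, and our upper bounds need only that ties be broken by a fixed numbering of the items.

### 3.2. Gross Substitutes and Reservation Prices

A valuation is *gross substitutes* if, for every bundle $S$ demanded at prices $q$ and every $q'\ge q$, some bundle demanded at $q'$ contains all items of $S$ whose prices did not change. Monotone gross substitutes valuations are submodular (Gul and Stacchetti 1999).

For a valuation $v$, define the indirect utility and the *reservation price* of item $j$ by

$$
u(q)=\max_{S\subseteq J}\Big(v(S)-\sum_{j\in S}q_j\Big),
\qquad
r_j(q)=u(q_{-j},0)-u(q_{-j},\infty).
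$$

The number $r_j(q)$ is nonnegative and does not depend on $q_j$. Every demanded bundle contains $j$ if $q_j<r_j(q)$, and none does if $q_j>r_j(q)$.

**Lemma 1.** *For a gross substitutes valuation, $r_j(q)$ is nondecreasing in the other prices, and*

$$
v(T)\le u(q)+\sum_{j\in T}r_j(q)\qquad\text{for every }T\subseteq J. \tag{2}
$$

*Proof.* Take $0\le q_j<r_j(q)$, so that $j$ is demanded, and raise other prices to obtain $q'$. Some bundle demanded at $q'$ contains $j$, so $q_j\le r_j(q')$. Letting $q_j$ increase to $r_j(q)$ proves monotonicity, which is trivial when $r_j(q)=0$.

For (2), lower the prices in $T$ to zero one at a time. The step for $j$ raises utility by at most the current reservation price of $j$, which is at most $r_j(q)$. The final utility is at least $v(T)$. ∎

### 3.3. Matching Markets

A *binary unit-demand* market is a bipartite graph between buyers and items. A buyer values a bundle at one if it contains a neighbor, and at zero otherwise. These valuations are gross substitutes.

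If prices are distinct and lie in $(0,1)$, each buyer takes her cheapest unsold neighbor, if she has one. Write $M(p,\sigma)$ for the resulting matching.

For upper bounds it suffices to consider such prices. Given any other price vector, sort the items by price and break ties by a fixed numbering. Let each buyer take only her first unsold neighbor priced below one. Assigning distinct prices in $(0,1)$ in the same order preserves all these sales, since it only adds options at the end of every buyer's list.

## 4. Pricing with Random Discounts

### 4.1. Motivation and examples

**Example 1.** Three buyers accept the items $\{A,B\}$, $\{B,C\}$, and $\{C,A\}$, respectively.

This is the example of Cohen-Addad et al. (2016). Suppose the buyers arrive in the order listed. The last one goes unserved exactly when $B$ is the most expensive item. By symmetry, an adaptive order can always arrange such an outcome, so $\mathrm{ADA}=2/3$. If the ranking of prices is uniformly random and the order is oblivious, the failure has probability $1/3$, and the guarantee is $8/9$.

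**Example 2.** Buyers and items are numbered $1,\dots,n$, and buyer $i$ accepts every item $j\ge i$.

Let the buyers arrive in increasing order. A seller who does not know the numbering of the items matches asymptotically at most a $1-1/e$ share of them (Karp et al. 1990). A seller who knows it makes prices increase with $j$ and matches everyone. The classical example therefore says nothing about an informed seller.

### 4.2. The Welfare Guarantee

Fix an allocation $Y=(Y_i)_{i\in I}$. List each bundle $Y_i$ in any order, and let $w_j$ be the marginal value to $i$ of $j\in Y_i$ given its predecessors. Submodularity gives

$$
\sum_{j\in T}w_j\le v_i(T)\quad\text{for }T\subseteq Y_i,\qquad\text{with equality for }T=Y_i. \tag{3}
$$

Price all unallocated items, and all items with $w_j=0$, at $\infty$. For the others, draw independent $\xi_j$ uniformly from $[0,1]$ and set

$$
p_j=w_j\,e^{\xi_j-1}. \tag{4}
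$$

**Theorem 1.** *In a gross substitutes market, the prices (4) satisfy*

$$
\mathbb E\,\mathrm{SW}(p,\sigma)\ge\Big(1-\frac1e\Big)\sum_iv_i(Y_i)\qquad\text{for every fixed order }\sigma.
$$

The proof gives each item a threshold that does not depend on its own price. The item sells whenever its price is below the threshold. Inequality (2) lets us credit the intended owner with the remaining value of all her items at once, even if she receives none of them.

## 5. Markets That Defeat Every Price Vector

**Theorem 2.** *For every $\varepsilon>0$ there are a bipartite graph with $n$ vertices on each side and a perfect matching, and arrival orders $\sigma_1,\dots,\sigma_m$, such that every vector $p$ of distinct prices in $(0,1)$ satisfies*

$$
\frac1m\sum_{c=1}^m|M(p,\sigma_c)|\le\Big(1-\frac1e+\varepsilon\Big)n.
$$

The orders do not depend on $p$, so the inequality can be averaged over any price distribution. Applying Theorem 1 to an optimal allocation gives the matching lower bound.

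**Corollary 1.** *Every class of gross substitutes markets that contains the binary unit-demand markets has $\mathrm{OBL}=1-1/e$ and $\mathrm{ADA}\le1-1/e$.*

### 5.1. The Market and the Arrival Orders

Fix integers $K\ge2$, $N\ge1$, and $m\ge1$. On the *levels* $\{0,\dots,K\}$, define two truncated geometric distributions:

$$
\mu_k=\frac1K\Big(1-\frac1K\Big)^k,\qquad
\nu_k=\frac1{K+1}\Big(\frac K{K+1}\Big)^k\qquad(k<K),
$$

with $\mu_K=(1-1/K)^K$ and $\nu_K=(K/(K+1))^K$. The ratio $\mu_k/\nu_k$ equals $(1+1/K)(1-K^{-2})^k$ for $k<K$, and $(1-K^{-2})^K$ for $k=K$. It is strictly decreasing, so we may set

$$
\gamma=\min_{k<K}\Big(\frac{\mu_k}{\nu_k}-\frac{\mu_{k+1}}{\nu_{k+1}}\Big)>0,
\qquad
C_K=\frac1\gamma\sqrt{\frac1{\nu_0}+\frac1{\nu_K}}.
$$

A *type* is a point of $\Omega=\{0,\dots,K\}^m$, ordered coordinatewise. We also write $\mu$ and $\nu$ for the product distributions on $\Omega$. Choose a positive integer $B$ that makes all $B\mu(x)$ and $B\nu(y)$ integral, and put $n=KNB$.

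**Definition 2.** The market has $n\mu(x)$ buyers of type $x$ and $n\nu(y)$ items of type $y$. A buyer of type $x$ accepts an item of type $y$ if and only if $x\le y$.

**Proposition 1.** *The market has a perfect matching, and every edge belongs to one.*

*Proof.* Run two counters upward from zero, stopping both at $K$ at the latest. At each earlier level where both are running, stop both with probability $1/(K+1)$, and stop only the first with probability $1/K-1/(K+1)$. When the second runs alone, stop it with probability $1/(K+1)$ at each level.

This couples the two distributions on levels, with support exactly $\{(k,k'):k\le k'\}$. Take the product coupling and spread its mass evenly within each pair of types. The result is a fractional perfect matching that is positive on every edge. By Birkhoff's theorem it is a convex combination of perfect matchings. ∎

The order $\sigma_c$ sorts the buyers by increasing $x_c$. For each $k<K$, the buyers with $x_c=k$ arrive in $N$ rounds, numbered $kN+1,\dots,(k+1)N$. Each of these rounds contains $n\mu(x)/N$ buyers of every type $x$ with $x_c=k$, in any fixed order. Buyers with $x_c=K$ arrive last.

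Along any one coordinate, the market resembles Example 2. The difference between $\mu$ and $\nu$ is essential. If they were equal, prices increasing in the sum of the coordinates would give every buyer an item of her own type.

### 5.2. A Reference Allocation

Fix distinct prices in $(0,1)$. We compare all $m$ arrival orders with one reference process that does not depend on $c$.

Start with $S_0=\emptyset$. In step $t=1,\dots,KN$, introduce a fictitious batch of $B\mu(x)$ buyers of each type $x$. Offer them the real items outside $S_{t-1}$, together with $B\nu(y)$ fresh dummy items of each type $y$ at price one. Among the matchings that serve the whole batch with acceptable items, choose one of minimum total price. The dummy items alone suffice for feasibility, by the coupling in Proposition 1.

Let $S_t$ consist of $S_{t-1}$ and the real items just matched, and discard the dummies. Then $|S_t|\le tB$. As is usual for assignment problems, the dual solution supplies a threshold price for each type.

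**Lemma 2.** *For each step $t$ there is a nondecreasing function $f_t:\Omega\to\mathbb R$ with the following properties.*

1. *If a batch buyer of type $x$ is matched to an item $j$ of type $y$, then $f_t(x)=f_t(y)\ge p_j$.*
2. *If a real item $j$ of type $y$ is outside $S_t$, then $f_t(y)\le p_j$.*

A *$c$-line* is a set of $K+1$ types that agree outside coordinate $c$. For a function $f$ on $\Omega$, let $\beta_c(f)$ be the total $\mu$-measure of the $c$-lines on which $f$ is not constant. The next lemma is the central step. It concerns exact equality of values, so it applies even when the seller's price differences are arbitrarily small.

**Lemma 3.** *Let $f:\Omega\to\mathbb R$ be nondecreasing. Suppose that a random pair $(X,Y)$ satisfies $X\le Y$ and $f(X)=f(Y)$, that $X$ has law $\mu$, and that $\Pr(Y=y)\le\Lambda\nu(y)$ for all $y$. Then*

$$
\frac1m\sum_{c=1}^m\beta_c(f)\le C_K\sqrt{\Lambda/m}.
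$$

Apply this to the types of a uniformly random matched pair in step $t$. At most $(n+B)\nu(y)$ items of type $y$ are offered, so $\Lambda=KN+1$ works. Setting $\beta_c=\sum_t\beta_c(f_t)$, we obtain

$$
\frac1m\sum_{c=1}^m\beta_c\le KN\,C_K\sqrt{\frac{KN+1}{m}}. \tag{5}
$$

### 5.3. Comparing Actual and Reference Sales

Where $f_t$ is constant on a $c$-line, a buyer with a low value of $x_c$ has no price incentive to leave the higher-level items for later buyers. Actual sales therefore stay mostly inside the reference sets.

**Lemma 4.** *Fix $c$, and let $A_s$ be the set of items sold in the first $s$ rounds of $\sigma_c$. For $0\le k\le K$,*

$$
|A_{kN}\setminus S_{kN}|\le n\big(N^{-1/2}+\beta_c\big).
$$

*Proof of Theorem 2.* Write $y(j)$ for the type of item $j$, and define

$$
R_c=\bigcup_{k<K}\{j:\ y_c(j)=k,\ j\notin S_{(k+1)N}\}.
$$

Under $\sigma_c$, an item with $y_c(j)=k$ can be sold only during the first $(k+1)N$ rounds. By Lemma 4, at most $Kn(N^{-1/2}+\beta_c)$ items of $R_c$ are sold.

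Let $\hat\nu_k(j)$ be the fraction of the coordinates of $y(j)$ that equal $k$. The coordinates of a uniformly random item are independent, so the variance bound gives $\sum_j|\hat\nu_k(j)-\nu_k|\le n/(2\sqrt m)$. Since $|S_{(k+1)N}|\le(k+1)n/K$,

$$
\frac1m\sum_c|R_c|=\sum_{k<K}\ \sum_{j\notin S_{(k+1)N}}\hat\nu_k(j)
\ge n\sum_{k<K}\nu_k\Big(1-\frac{k+1}K\Big)-\frac{Kn}{2\sqrt m}.
$$

If $Z$ is a level drawn from $\nu$, the last sum equals $1-\mathbb E\min(Z+1,K)/K$. Moreover,

$$
\mathbb E\min(Z+1,K)=\sum_{k<K}\Big(\frac K{K+1}\Big)^k=(K+1)\Big(1-\Big(\frac K{K+1}\Big)^K\Big)\le(K+1)\Big(1-\frac1e\Big).
$$

Combining these estimates with (5) gives

$$
\frac1{mn}\sum_c|M(p,\sigma_c)|
\le\Big(1+\frac1K\Big)\Big(1-\frac1e\Big)+\frac K{\sqrt N}+\frac K{2\sqrt m}+K^2N\,C_K\sqrt{\frac{KN+1}m}. \tag{6}
$$

Choose $K$ large, then $N$, then $m$. The right side is then at most $1-1/e+\varepsilon$, regardless of $p$. ∎

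The bound (6) does not involve $B$. It continues to hold when every buyer and item is replaced by the same number of copies, even if the copies are priced separately.

## 6. Adaptive Arrivals in Regular Graphs

We now let the order depend on the realized prices. Random prices remain effective if the market has a perfect matching that can be spread thinly.

**Proposition 2.** *Suppose a bipartite graph with $n$ vertices on each side has a fractional perfect matching whose entries are at most $1/d$. Then some price vector $p$ satisfies*

$$
\min_\sigma|M(p,\sigma)|\ge\Big(1-\frac1e-\frac4{\sqrt d}\Big)n.
$$

Every $d$-regular graph qualifies. The market of Section 5 is not regular, but after replication it has a regular subgraph in which its bad outcomes can be reproduced with little error.

**Theorem 3.** *Let $\rho_d$ be the adaptive guarantee for simple $d$-regular bipartite graphs. Then $\lim_{d\to\infty}\rho_d=1-1/e$.*

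## 7. Conclusions and Future Directions

We have established three facts about static prices with known valuations.

- Against an oblivious order, independent random discounts attain the optimal guarantee of $1-1/e$ throughout the gross substitutes class.
- No price distribution improves this guarantee for binary unit-demand buyers. Equivalently, no random priority order has a better worst-case ratio than Ranking, even when it is designed for the given graph.
- Against an adaptive order, $1-1/e$ is an upper bound in general and is the limiting value for regular graphs.

The adaptive guarantee for general graphs remains open. The proof of Theorem 1 holds the order fixed while one price varies, and Proposition 2 needs a thinly spread matching. It would be interesting to know whether $1-1/e$ is attainable without either assumption.

Theorem 1 also uses gross substitutes both in Lemma 1 and in comparing runs with and without an item. We make no claim about the oblivious guarantee for general submodular valuations beyond the upper bound that follows from Theorem 2.

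## Appendix A. Proofs

### A.1. Proof of Theorem 1

Delete the items priced at $\infty$. The remaining prices are independent and continuously distributed. Almost surely, no buyer obtains the same utility from two different bundles, so all choices below are unique.

Fix the order and an offered item $j\in Y_i$. Compare the actual run with a run in which $j$ is withdrawn and all other prices are unchanged. Let $q$ and $q^{(j)}$ be the price vectors that buyer $i$ faces in these two runs, with unavailable items priced at $\infty$. Using her valuation, define

$$
\theta_j=r_j(q^{(j)}).
$$

This threshold does not depend on $p_j$.

*If $p_j<\theta_j$, then $j$ is sold.* Suppose nobody before $i$ buys it. The two runs then agree until $i$ arrives, because withdrawing an item outside a buyer's unique optimal bundle does not change her choice. Hence $r_j(q)=\theta_j>p_j$, and $i$ buys $j$.

*In every case, $r_j(q)\le\theta_j$.* We claim that at every time, each item available in the run without $j$ is also available in the actual run. This holds initially. Suppose it holds when some buyer arrives, and consider an item available in both runs that she buys in the actual one. By gross substitutes and uniqueness of demand, she also buys it from the smaller selection. So the claim is preserved. Thus $q\le q^{(j)}$, and Lemma 1 gives $r_j(q)\le\theta_j$.

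Let $u_i$ be buyer $i$'s realized utility. Apply (2) and (3) to the offered items $j\in Y_i$ with $w_j>\theta_j$. This gives

$$
u_i\ge\sum_{j\in Y_i\text{ offered}}(w_j-\theta_j)^+.
$$

Welfare is revenue plus utility, so

$$
\mathrm{SW}(p,\sigma)\ge\sum_{j\text{ offered}}\Big(p_j\mathbf 1\{p_j<\theta_j\}+(w_j-\theta_j)^+\Big).
$$

Condition on all prices except $p_j$. If $\theta_j=w_je^{s-1}$ for some $s\in[0,1]$, the term for $j$ has expectation

$$
w_j\int_0^se^{\xi-1}\,d\xi+w_j(1-e^{s-1})=w_j(1-1/e).
$$

If $\theta_j>w_j$, its first part alone has this expectation. If $\theta_j<w_j/e$, its second part alone exceeds it. Summing over $j$ and using (3) completes the proof. ∎

### A.2. Proof of Lemma 2

The linear program for the minimum-price matching has an integral optimum. By duality there are numbers $\alpha_i$ for the batch buyers and $\eta_j\ge0$ for the offered items such that $\alpha_i\le p_j+\eta_j$ on every acceptable pair. Equality holds on matched pairs, and $\eta_j=0$ for unmatched items. Define

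$$
f_t(z)=\min\{p_j+\eta_j:\ j\text{ is offered and its type is at least }z\}.
$$

Dummy items of every type are offered, so $f_t$ is finite. It is nondecreasing.

If a buyer of type $x$ is matched to an item $j$ of type $y$, then $j$ attains the minimum for $x$. Therefore

$$
p_j+\eta_j=f_t(x)\le f_t(y)\le p_j+\eta_j,
$$

which proves the first property. A real item outside $S_t$ was offered and left unmatched, so $\eta_j=0$. This proves the second. ∎

### A.3. Proof of Lemma 3

*Step 1: balance the coupling.* Consider all laws of a pair $(X,Y)$ with $X\sim\mu$, $X\le Y$, and $f(X)=f(Y)$. Write $\lambda$ for the law of $Y$, and put $h(y)=\lambda(y)/\nu(y)$. By compactness we may choose a law that minimizes $\mathbb E_\nu h^2$. The given pair has $h\le\Lambda$ and $\mathbb E_\nu h=1$, so the minimizer satisfies

$$
\mathbb E_\nu h^2\le\Lambda. \tag{7}
$$

From now on we use the minimizer. Suppose $(x,y)$ is in its support, $y'\ge x$, and $f(y')=f(x)$. Then

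$$
h(y)\le h(y'), \tag{8}
$$

because otherwise moving a little mass from $(x,y)$ to $(x,y')$ would lower the objective.

It follows that $h$ is nondecreasing within each level set of $f$. To see this, let $y\le y'$ and $f(y)=f(y')$. If $h(y)=0$, there is nothing to prove. Otherwise apply (8) to a support pair $(x,y)$.

For a support pair $(x,y)$, this monotonicity gives $h(x)\le h(y)$, while (8) with $y'=x$ gives the reverse inequality. Consequently

$$
\Phi(z)=(f(z),h(z)),
$$

with values ordered lexicographically, is nondecreasing on $\Omega$ and satisfies $\Phi(x)=\Phi(y)$ on every support pair.

*Step 2: compare pivotal sets.* Let $e_c$ be the $c$-th unit vector. Fix $c$ and $k<K$, and set

$$
P=\{z:\ z_c=k,\ \Phi(z+e_c)>\Phi(z)\},\qquad P^+=P+e_c.
$$

Take a support pair $(x,y)$, and suppose $x\in P$. If $y_c>k$, then $y\ge x+e_c$, which contradicts $\Phi(y)=\Phi(x)$. Hence $y_c=k$, and

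$$
\Phi(y+e_c)\ge\Phi(x+e_c)>\Phi(x)=\Phi(y).
$$

So $x\in P$ implies $y\in P$.

Similarly, suppose $y\in P^+$. If $x_c\le k$, then $x\le y-e_c$, which again contradicts $\Phi(x)=\Phi(y)$. Hence $x_c=k+1$, and

$$
\Phi(x-e_c)\le\Phi(y-e_c)<\Phi(y)=\Phi(x).
$$

So $y\in P^+$ implies $x\in P^+$. Together these implications give

$$
\lambda(P)\ge\mu(P),\qquad\lambda(P^+)\le\mu(P^+). \tag{9}
$$

Let $b_{c,k}=\mu(P)/\mu_k=\mu(P^+)/\mu_{k+1}$. This is the $\mu$-measure of the $c$-lines on which $\Phi$ increases between levels $k$ and $k+1$. Also let $a_{c,k}=\mathbb E_\nu[h(z)\mid z_c=k]$.

For $z\notin P$ with $z_c=k$, we have $h(z)=h(z+e_c)$. These terms cancel in $a_{c,k}-a_{c,k+1}$, so (9) yields

$$
a_{c,k}-a_{c,k+1}
=\frac{\lambda(P)}{\nu_k}-\frac{\lambda(P^+)}{\nu_{k+1}}
\ge\Big(\frac{\mu_k}{\nu_k}-\frac{\mu_{k+1}}{\nu_{k+1}}\Big)b_{c,k}
\ge\gamma b_{c,k}.
$$

If $f$ is not constant on a line, neither is $\Phi$. Summing over $k$ therefore gives

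$$
\gamma\beta_c(f)\le a_{c,0}-a_{c,K}=\mathbb E_\nu[h\,\chi_c],
\qquad
\chi_c(z)=\frac{\mathbf 1\{z_c=0\}}{\nu_0}-\frac{\mathbf 1\{z_c=K\}}{\nu_K}.
$$

*Step 3: average over coordinates.* Under $\nu$, the variables $\chi_c$ are independent, with mean zero and variance $1/\nu_0+1/\nu_K$. By Cauchy–Schwarz and (7),

$$
\frac\gamma m\sum_c\beta_c(f)\le\mathbb E_\nu\Big[h\cdot\frac1m\sum_c\chi_c\Big]
\le\sqrt{\frac\Lambda m\Big(\frac1{\nu_0}+\frac1{\nu_K}\Big)}.
$$

Dividing by $\gamma$ proves the lemma. ∎

### A.4. Proof of Lemma 4

Put $D(s,t)=|A_s\setminus S_t|$. Fix $k<K$, and take a round $s$ and a reference step $t$, both in $\{kN+1,\dots,(k+1)N\}$.

For a $c$-line $\ell$, let $x^\ell$ be its type at level $k$. Round $s$ contains $KB\mu_k\mu(\ell)$ buyers on this line, all of type $x^\ell$. Let $Q_\ell$ be the set of items matched in step $t$ to batch buyers on $\ell$ whose level is at least $k$. Since $\sum_{k'\ge k}\mu_{k'}=K\mu_k$,

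$$
|Q_\ell|=KB\mu_k\mu(\ell).
$$

This is exactly the number of buyers on $\ell$ in round $s$. The sets $Q_\ell$ are disjoint, and type $x^\ell$ accepts every item in $Q_\ell$.

Suppose $f_t$ is constant on $\ell$, and some buyer on $\ell$ buys an item $j\notin S_t$ in round $s$. By Lemma 2, every $j'\in Q_\ell$ satisfies

$$
p_{j'}\le f_t(x^\ell)\le f_t(y(j))\le p_j<1.
$$

Thus all items of $Q_\ell$ are real. They lie in $S_t$ and so differ from $j$. Real prices are distinct, so they are strictly cheaper than $j$ and must already have been sold. Hence

$$
Q_\ell\subseteq A_s\cap(S_t\setminus S_{t-1}).
$$

Because $K\mu_k\le1$, at most $B\beta_c$ buyers of round $s$ lie on lines where $f_t$ is not constant. Counting the purchases outside $S_t$ in that round gives

$$
D(s,t)-D(s-1,t)\le|A_s\cap(S_t\setminus S_{t-1})|+B\beta_c.
$$

The intersection has size $D(s,t-1)-D(s,t)$, so

$$
2D(s,t)\le D(s-1,t)+D(s,t-1)+B\beta_c. \tag{10}
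$$

Let $d_k=D(kN,kN)$, and define

$$
\phi(a,b)=\tfrac12\Big(a-b+\sqrt{(a-b)^2+a+b}\Big).
$$

We claim that for $0\le a,b\le N$,

$$
D(kN+a,kN+b)\le d_k+B\phi(a,b)+\tfrac12(a+b)B\beta_c. \tag{11}
$$

For $a=0$, this holds because the reference sets increase and $\phi(0,b)\ge0$. For $b=0$, it holds because each round has at most $B$ buyers and $\phi(a,0)\ge a$. For $a,b\ge1$, concavity of the square root gives

$$
\phi(a-1,b)+\phi(a,b-1)\le2\phi(a,b),
$$

so (11) follows from (10) by induction on $a+b$.

Taking $a=b=N$ and using $BN=n/K$, we obtain

$$
d_{k+1}\le d_k+B\sqrt{N/2}+NB\beta_c\le d_k+\frac nK\big(N^{-1/2}+\beta_c\big).
$$

Since $d_0=0$, the lemma follows. ∎

### A.5. Proof of Proposition 2

Let $(a_{ij})$ be the fractional perfect matching, and put $g(\xi)=e^{\xi-1}$. Set $p_j=g(\xi_j)$ for independent uniform $\xi_j\in[0,1]$. For each buyer define

$$
\Delta_i=\sup_{\tau\in[0,1]}\Big|\sum_ja_{ij}\,p_j\,\mathbf 1\{\xi_j>\tau\}-(1-g(\tau))\Big|.
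$$

For fixed $\tau$, the sum has expectation $1-g(\tau)$. The standard symmetrization inequality gives

$$
\mathbb E\Delta_i\le2\,\mathbb E\sup_\tau\Big|\sum_j\epsilon_ja_{ij}\,p_j\,\mathbf 1\{\xi_j>\tau\}\Big|,
$$

where the $\epsilon_j$ are independent uniform signs. Given the $\xi_j$, the sums on the right are the partial sums of a martingale with total variance at most $\sum_ja_{ij}^2\le1/d$. Doob's $L^2$ maximal inequality yields $\mathbb E\Delta_i\le4/\sqrt d$.

Now fix the prices and any order. Let $M$ be the resulting matching and $R$ the set of unsold items. An unmatched buyer has no neighbor in $R$. If buyer $i$ purchases $j(i)$, then all her neighbors in $R$ are more expensive, so

$$
\sum_{j\in R}a_{ij}p_j\le1-p_{j(i)}+\Delta_i.
$$

Sum over the matched buyers. Since $\sum_ia_{ij}=1$, the left sides add up to $\sum_{j\in R}p_j$. Rearranging gives

$$
|M|\ge\sum_{j\in J}p_j-\sum_{i\in I}\Delta_i.
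$$

The right side does not depend on the order, and its expectation is at least $(1-1/e-4/\sqrt d)n$. Some realization with distinct prices in $(0,1)$ attains at least this value. ∎

### A.6. Proof of Theorem 3

Proposition 2 gives $\liminf_d\rho_d\ge1-1/e$. For the other direction, fix $\varepsilon\in(0,1)$. Let $G_0$ be the market of Section 5, with parameters that make (6) at most $1-1/e+\varepsilon$. Let it have $n_0$ vertices on each side and edge set $E_0$, and put $\delta=\varepsilon n_0/|E_0|$.

For large $d$, form $G$ by replacing every vertex of $G_0$ with $d$ copies indexed by $\mathbb Z_d$. This only multiplies $B$ by $d$, so (6) holds for $G$, with $n=n_0d$. We construct a $d$-regular spanning subgraph $H$ of $G$.

*Step 1: choose the degrees.* Let $a=\lfloor d/|E_0|\rfloor$. For each edge of $G_0$, take $a$ copies of a perfect matching that contains it, using Proposition 1. Add arbitrary perfect matchings until there are $d$ in all, and let $d_e$ count those that contain $e$. Then $a\le d_e\le d$, and the $d_e$ sum to $d$ at every vertex.

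*Step 2: choose the edges.* For large $d$ there is a set $Z\subseteq\mathbb Z_d$ of size at most $a$ such that

$$
(U+Z)\cap W\ne\emptyset\qquad\text{whenever }U,W\subseteq\mathbb Z_d\text{ and }|U|,|W|>\delta d. \tag{12}
$$

This is the random Cayley graph construction of Alon and Roichman (1994), and the case we need has a short proof. Draw $z_1,\dots,z_a$ independently and uniformly from $\mathbb Z_d$. By Hoeffding's inequality, the sample mean of a fixed nontrivial character exceeds $\delta$ in modulus with probability at most $4e^{-a\delta^2/4}$. For large $d$, a union bound gives a sample for which this happens for no such character. Fourier expansion and Cauchy–Schwarz then give

$$
\frac1a\sum_{r=1}^a|(U+z_r)\cap W|\ge\frac{|U||W|}d-\delta\sqrt{|U||W|}>0.
$$

So the set of sampled elements satisfies (12).

For each $e\in E_0$, extend $Z$ to a set $Z_e$ of size $d_e$. Join copy $u$ of the buyer of $e$ to copy $w$ of its item whenever $w-u\in Z_e$. The resulting graph $H$ is simple and $d$-regular.

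*Step 3: reproduce a bad outcome.* Fix distinct prices in $(0,1)$. By (6), some order produces a matching $M$ in $G$ of size at most $(1-1/e+\varepsilon)n$. Let $R$ be its set of unsold items.

For $e\in E_0$, let $U_e$ and $W_e$ be the buyers and items that $M$ matches along copies of $e$. These sets have equal size. Choose a maximal matching between them in $H$. By (12), it leaves at most $\delta d$ buyers of $U_e$ without a partner.

All buyers in $U_e$ have the same neighbors in $G$. Each item in $W_e$ was chosen by one of them while all of $R$ was available. Hence each buyer's new partner is cheaper than all her neighbors in $R$.

In $H$, let the buyers with new partners arrive first, in increasing order of their partners' prices. By induction, each pays at most the price of her partner: earlier buyers paid strictly less than that price, so her partner is still available. None of these buyers therefore purchases an item of $R$.

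Let the remaining buyers follow in any order. Those unmatched by $M$ have no neighbors in $R$. The others number at most $|E_0|\delta d=\varepsilon n$. So the number of items sold in $H$ is at most

$$
n-|R|+\varepsilon n\le\Big(1-\frac1e+2\varepsilon\Big)n.
$$

This holds for every price vector and all sufficiently large $d$. Hence $\limsup_d\rho_d\le1-1/e+2\varepsilon$, and $\varepsilon$ was arbitrary. ∎
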